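\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\IO}{{}^{I}\Omega}
\newcommand{\IH}{{}^{I}\!H}
\newcommand{\fO}{\widehat{\Omega}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Poisson Structures of Analytic Type on Compact Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

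\begin{abstract}
A Poisson structure on a surface is of analytic type if its coefficient is locally a nonzero real analytic function times a smooth unit. Its divisor of zeros may have arbitrary singular points and multiplicities. We prove a Mazzeo-Melrose theorem for forms with poles along such a divisor, and use it to classify the Poisson structures with that divisor on any compact surface. We give a finite and complete set of isotopy invariants, determine which values they take, and show that isomorphism classes are the orbits of a finite group. Scott's isomorphism criterion for structures of $b^k$-type is contained in the case of a smooth zero set.
\end{abstract}

\maketitle

\section{Introduction}

Moser showed that an area form on a compact connected surface is determined up to isotopy by its integral \cite{moser}. Radko extended this to Poisson structures that vanish linearly along a curve $Z$, where the invariants are the {\it Liouville volume} and the {\it modular periods} \cite{radko}. Guillemin, Miranda and Pires restated her theorem in terms of $b$-cohomology \cite{gmp}. Scott then allowed vanishing of order $k$. His final theorem \cite[Theorem 7.5]{scott} says that two positively oriented Poisson structures of $b^k$-type on a compact oriented surface are isomorphic if their Liouville volumes and their residue classes in $H^1(Z)$ agree. Miranda and Planas have since classified $b^k$-symplectic forms equivariantly and on non-orientable surfaces \cite{mp}, and the $b^k$-tangent bundle has been generalized in \cite{bpw} and \cite{bw}. In all of this work $Z$ is smooth. We know of two global classifications in which it is not: Radko's thesis treats degeneracies that are at most quadratic \cite{thesis}, and Lanius treats simple vanishing along curves that cross like lines through a point \cite{lanius}. More complicated singularities have been studied as germs (\cite{arnold}, \cite{lando}, \cite{varchenko}, \cite{monnier}).

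In this paper we allow arbitrary analytic singularities and arbitrary multiplicities, and we do not assume that the surface is orientable. The class we study, defined in Section 2, consists of the Poisson structures {\it of analytic type}. It contains the structures of $b^k$-type, all nonzero real analytic structures, and all smooth structures whose degenerate zeros have finite Milnor number. The role of $Z$ is played by the {\it divisor} $I$, the ideal generated by the coefficient of the bivector. We regard $I$ as given, just as $Z$ is given in \cite{scott}; we do not attempt to classify plane curve singularities. In place of $b^k$-forms we use a complex of {\it $I$-forms}, which requires no choice of jet.

In Section 3 we compute the cohomology of this complex at a singular point $p$. In degree two its dimension is $\mu_p-\tau_p+r_p-1$ for every choice of multiplicities. Here $\mu_p$, $\tau_p$ and $r_p$ are the Milnor number, the Tjurina number and the number of complex branches of the reduced curve.

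In Section 4 we prove a Mazzeo-Melrose theorem. In degree two it reads
\begin{equation}\label{eq:N}
\dim \IH^2(M)=N:=\varepsilon+c+\sum_{p}(\mu_p-\tau_p+r_p-1),
\end{equation}
where $c$ is the number of closed curves obtained by following the real branches of $Z$ through its singular points. The number $\varepsilon\in\{0,1\}$ records whether the Liouville volume survives as an invariant. It does so exactly when $M$ is orientable and the equation of every non-real branch has winding number zero. For example, it survives a zero of type $y^2+x^4$, but not one of type $y^2+x^6$.

In Section 5 we prove a Moser theorem and its converse, determine which cohomology classes come from Poisson structures, and show that the diffeomorphisms preserving $I$ act on $\IH^2(M)$ through a finite group.

Section 6 contains the main result, Theorem \ref{thm:main}. For any $\Pi$ of analytic type with $Z\neq\emptyset$, it gives a bijection
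\[
\{u\Pi : u\in C^\infty(M),\ u>0\}\big/\text{isotopies preserving } I\ \cong\ \RR_{>0}^{N_+}\times\RR^{N-N_+},
\]
under which Poisson isomorphism classes become the orbits of a finite linear group. The number $N_+$ counts the smooth components of $Z$ of multiplicity one, the zeros of Morse type, and the singular points that are not quasi-homogeneous. We deduce Scott's theorem together with a converse. We also compute the Poisson cohomology whenever all multiplicities are one. Three technical proofs are postponed to Section 7.

\section{Preliminaries}

In this section we define structures of analytic type, the numerical data attached to them, and the complex of $I$-forms.

\subsection{Notation}
Throughout, $M$ is a compact connected surface without boundary. If it is orientable, we fix an orientation. Every bivector field $\Pi$ on $M$ is Poisson. We write $Z$ for its zero set and $\omega$ for the dual form on $M\setminus Z$, so that $\omega=dx\wedge dy/F$ when $\Pi=F\,\partial_x\wedge\partial_y$. The case $Z=\emptyset$ is Moser's theorem, and we assume that $Z\neq\emptyset$.

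In a chart we put $\rho=(x^2+y^2)^{1/2}$. A smooth germ is {\bf flat} if its Taylor series is zero. We write $R=\CC[[x,y]]$, and $\fO^\bullet$ for the de Rham complex of $R$. The Euler characteristic of a complex is denoted by $\chi$. A formula for $\chi$ includes the assertion that the cohomology is finite dimensional.

\subsection{Definitions}
\begin{definition}
A Poisson structure $\Pi$ is {\bf of analytic type} if each point of $M$ is the center of a smooth chart in which $\Pi=uf\,\partial_x\wedge\partial_y$, where $u$ is smooth and nowhere zero and $f$ is a nonzero real analytic germ. Its {\bf divisor} is the ideal $I=\{\sigma(\Pi):\sigma\in\Omega^2(M)\}$ of $C^\infty(M)$.
\end{definition}

The charts need not be analytically compatible. The ideal $I$ is locally generated by $f$, and the structures with divisor $I$ are the multiples of $\Pi$ by nowhere vanishing functions. The terminology follows \cite{klaasse}.

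\begin{example}
A structure of $b^k$-type is of analytic type, with $f=y^k$. So is any smooth structure whose coefficient has finite Milnor number at each of its critical zeros, because such a germ is a polynomial in suitable coordinates \cite{tougeron}.
\end{example}

From now on $\Pi$ is of analytic type. At $p\in Z$, after absorbing a unit into $u$, write
\[
f=g_1^{k_1}\cdots g_r^{k_r},\qquad g=g_1\cdots g_r,
\]
where the {\bf branches} $g_j\in\CC\{x,y\}$ are irreducible and pairwise coprime. We choose them so that each is either real or conjugate to another one. The real zero set of a real branch consists of two {\bf half-branches} issuing from $p$. The only real zero of a non-real branch is $p$, so it has a {\bf winding number} $\frac1{2\pi}\oint d\arg g_j$ along a small circle about $p$.

\begin{definition}
The point $p\in Z$ is {\bf singular} if $dg(p)=0$, and $S$ is the set of singular points. For $p\in S$ we put
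\[
r_p=r,\qquad \mu_p=\dim R/(g_x,g_y),\qquad \tau_p=\dim R/(g,g_x,g_y).
\]
\end{definition}

A reduced plane curve has isolated singularities, so these numbers are finite and $S$ is finite. The curve $Z\setminus S$ has finitely many components, which we call {\bf edges}. Each is a circle or an open arc. Along an edge, $I$ is locally generated by $y^k$, where $y$ is a defining function and $k$ is the {\bf multiplicity} of the edge.

\begin{definition}
Join two ends of edges whenever they are the two halves of one real branch. The resulting closed curves, including the circular edges, are the {\bf circuits}, and $c$ is their number. A circuit is {\bf simple} if it avoids $S$ and has multiplicity one. We set $\varepsilon=1$ if $M$ is orientable and every non-real branch at every singular point has winding number zero. Otherwise we set $\varepsilon=0$.
\end{definition}

We fix an orientation of each circuit, and hence of each edge. We also fix a chart at each singular point.

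\begin{remark}
These data do not depend on the charts. The numbers $r_p,\mu_p,\tau_p$ are invariants of the formal curve. By unique factorization in $R$, another chart replaces $g_j$ by a smooth unit times $g_j$, plus a flat function. By \L ojasiewicz's inequality, $|g_j|$ is bounded below by a power of $\rho$ along the half-branches of the other branches, and on a whole punctured disc if $g_j$ is non-real. So the pairing of half-branches is unchanged, and so are the winding numbers up to sign.
\end{remark}

The next definition is Saito's definition of logarithmic forms \cite{saito80}, applied to an equation that need not be reduced.

\begin{definition}
An {\bf $I$-form} is a smooth form $\eta$ on $M\setminus Z$ such that $f\eta$ and $f\,d\eta$ extend smoothly over $Z$ for each local generator $f$ of $I$. These forms make up a complex $\IO^\bullet(M)$, with cohomology $\IH^\bullet(M)$.
\end{definition}

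Equivalently, $\alpha=f\eta$ is smooth and $f$ divides $df\wedge\alpha$. Thus each $\IO^q(M)$ is a $C^\infty(M)$-module, $\IO^2(M)=C^\infty(M)\,\omega$, and $\IO^1(M)$ consists of the forms $\iota_v\omega$, where $v$ is a smooth vector field with $v(I)\subseteq I$. In a chart,
\begin{equation}\label{eq:div}
d\,\iota_v\frac{dx\wedge dy}{f}=\Big(\dv v-\frac{v(f)}{f}\Big)\frac{dx\wedge dy}{f}.
\end{equation}
Where $f=y^k$, the $I$-forms are the forms $y^{1-k}\beta$ with $\beta$ a $b$-form, that is, a form generated by $dx$ and $dy/y$ over the smooth functions.

\section{$I$-Forms Near a Singular Point}

In this section we fix $p\in S$, drop it from the notation $r_p,\mu_p,\tau_p$, and compute the cohomology of the complex $\IO^\bullet_p$ of germs of $I$-forms. We first work formally. For reduced $f$ the formal answer is essentially classical; compare \cite{arnold}, \cite{varchenko} and \cite{ccmn}. We need it for all multiplicities, and then in the smooth category.

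\subsection{The Formal Complex}
After a linear change of coordinates, $x$ does not divide $g$. Restricting to $x=0$ then shows that $g_j$ does not divide $\partial_yg_j$. So $dg_j,dx$ is a basis of the $1$-forms over the localization $R_{(g_j)}$, and $g_y$ is not a zero divisor in $R/(g)$. Let
\[
L^q=\{\eta\in g^{-1}\fO^q : d\eta\in g^{-1}\fO^{q+1}\}.
\]
For $\alpha\in\fO^q$, the form $f\,d(\alpha/f)=d\alpha-\sum_j k_jg_j^{-1}dg_j\wedge\alpha$ has no pole if and only if $g_j$ divides $dg_j\wedge\alpha$ for every $j$. This condition does not involve the $k_j$. Hence the complexified formal version of $\IO_p^\bullet$ is
\[
h^{-1}L^\bullet,\qquad h=f/g.
\]

We have $L^0=R$ and $L^2=g^{-1}\fO^2$, and the localization of $L^1$ at $(g_j)$ has basis $dg_j/g_j$, $dx$. As observed in \cite{saito80}, $L^1$ is free of rank two and $\wedge^2L^1=L^2$. Indeed, $L^1$ is isomorphic to the module of relations among $g,g_x,g_y$, which is free because $R$ has global dimension two. The equality of the two free modules $\wedge^2L^1$ and $L^2$ can be checked at primes of height one, where it is clear.

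The first lemma is a formal version of a result of Cerveau and Mattei \cite{cm}.

\begin{lemma}\label{lem:H1}
$H^0(h^{-1}L^\bullet)=\CC$, and the forms $dg_j/g_j$ give a basis of $H^1(h^{-1}L^\bullet)$.
\end{lemma}
\begin{proof}
If $U\in R[1/xg]$ has a pole of order $n\geq1$ along $x$ or along some $g_j$, then $dU$ has a pole of order $n+1$ there. This gives the statement about $H^0$ and the independence of the classes $[dg_j/g_j]$.

Let $\eta$ be a closed $1$-form with coefficients in $R[1/xg]$ and a pole of order $n\geq 1$ along $g_j$. Write $\eta=g_j^{-n}(a\,dg_j+b\,dx)$ with $a,b\in R_{(g_j)}$. Then
\[
0=g_j^{n+1}d\eta=-nb\,dg_j\wedge dx+g_j(da\wedge dg_j+db\wedge dx),
\]
so $b=g_jb'$ with $b'\in R_{(g_j)}$. The residue field of $R_{(g_j)}$ is $R[1/x]/(g_j)=\CC((t_j))$, where $t_j$ parametrizes the branch.

If $n\geq2$, choose $a'\in R[1/x]$ congruent to $a$ modulo $g_j$. Adding $d(a'g_j^{1-n})/(n-1)$ to $\eta$ lowers the order of the pole. If $n=1$, then $da\wedge dg_j=-g_j\,db'\wedge dx$. This says that the image of $a$ in $\CC((t_j))$ has derivative zero, so it is a constant $\lambda_j$. Subtracting $\lambda_j\,dg_j/g_j$ removes the pole. Neither operation affects the poles along the other branches.

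We arrive at a closed form with coefficients in $R[1/x]$, which can be integrated term by term up to a multiple of $dx/x$. Thus
\[
\eta=\sum_j\lambda_j\frac{dg_j}{g_j}+\lambda\frac{dx}{x}+dU,\qquad U\in R[1/xg].
\]
If $\eta\in h^{-1}L^1$, the first sentence of the proof shows that $U$ has no pole along $x$, that $\lambda=0$, and that $U\in h^{-1}R$.
\end{proof}

\begin{remark}\label{rmk:koszul}
Let $A$ be $R/(g)$ or $R/(g_j)$, and let $a,b\in A$, where $a$ is not a zero divisor. The Koszul complex $A\to A^2\to A$ of $(a,b)$ has $H^0=0$. Its other two cohomology groups are the kernel and cokernel of multiplication by $b$ on the finite dimensional space $A/(a)$. They therefore have the same dimension.
\end{remark}

\begin{proposition}\label{prop:euler}
For all multiplicities, $\chi(h^{-1}L^\bullet)=\mu-\tau$.
\end{proposition}
\begin{proof}
We first treat $h=1$, and then show that raising a multiplicity does not change $\chi$.

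Let $A=R/(g)$. The quotient $L^\bullet/\fO^\bullet$ lies in degrees one and two. Multiplication by $g$ identifies $L^2/\fO^2$ with $A$, and $L^1/\fO^1$ with the $1$-cocycles of the Koszul complex $(\fO^\bullet\otimes A,\ dg\wedge)$. The second cohomology of this Koszul complex has dimension $\tau$. By Remark \ref{rmk:koszul}, the subspace $A\,dg/g\cong A$ has codimension $\tau$ in $L^1/\fO^1$. On this subspace the differential is
\[
D=g_y\partial_x-g_x\partial_y:A\to A.
\]
Embed $A$ in its normalization $\bigoplus_j\CC[[t_j]]$. On the $j$th branch, $D=\frac{g_y}{x'(t_j)}\frac{d}{dt_j}$. For large $n$ it maps $\bigoplus_j t_j^n\CC[[t_j]]$ bijectively onto $\bigoplus_j t_j^{n+n_j}\CC[[t_j]]$, where $n_j=\ord_{t_j}g_y-\ord_{t_j}x$, and both spaces have finite codimension in $A$. Therefore
\[
\dim\coker D-\dim\ker D=\sum_j n_j=\dim R/(g,g_y)-\dim R/(g,x)=\mu-1.
\]
The last equality is Teissier's lemma \cite[II, Proposition 1.2]{teissier}. It follows that $\chi(L^\bullet/\fO^\bullet)=\mu-1-\tau$. Since $\chi(\fO^\bullet)=1$, we obtain $\chi(L^\bullet)=\mu-\tau$.

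Now suppose that $g_1$ occurs in $h$ with exponent $m\geq1$. By induction it suffices to show that $h^{-1}L^\bullet/g_1h^{-1}L^\bullet$ has Euler characteristic zero. Multiplication by $h$ identifies this quotient with
\[
Q^\bullet=L^\bullet/g_1L^\bullet,\qquad \nabla=d-\frac{dh}{h}\wedge.
\]
We compare $\nabla$ with the differential $\kappa=-m\frac{dg_1}{g_1}\wedge$, which is linear over the domain $A_1=R/(g_1)$. In a basis of $L^1$, the complex $(Q^\bullet,\kappa)$ is the Koszul complex of two elements of $A_1$ that are not both zero. So $\chi(Q^\bullet,\kappa)=0$ by Remark \ref{rmk:koszul}.

Let $P\subseteq Q^1$ be the image of the forms in $L^1$ with no pole along $g_1$. The operator $\nabla-\kappa$ creates no pole along $g_1$. It therefore sends $Q^0$ into $P$, and it vanishes on $P$, because an element of $L^2$ with no pole along $g_1$ lies in $g_1L^2$. So $\nabla$ and $\kappa$ induce the same differentials on the subcomplex and quotient complex
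\[
0\to P\to Q^2\qquad\text{and}\qquad Q^0\to Q^1/P\to0.
\]
Over the fraction field of $A_1$, the module $Q^1$ has basis $dg_1/g_1,dx$ and $P$ is spanned by $dx$. As $m\neq0$, both maps become isomorphisms. Their kernels and cokernels are thus finitely generated torsion $A_1$-modules, and so are finite dimensional. Hence $\chi(Q^\bullet,\nabla)=\chi(Q^\bullet,\kappa)=0$.
\end{proof}

\subsection{From Formal to Smooth}
The {\bf Taylor expansion} of $\eta\in\IO^q_p$ is $f^{-1}$ times the Taylor series of $f\eta$. It defines a chain map $\IO_p^\bullet\to h^{-1}L^\bullet$, whose kernel consists of the germs for which $f\eta$ and $f\,d\eta$ are flat.

\begin{lemma}\label{lem:flat}
This kernel is acyclic. If all $k_j$ equal $1$, its elements of degree zero are smooth functions.
\end{lemma}
\begin{proof}
See Section \ref{sec:flat}.
\end{proof}

\begin{theorem}\label{thm:local}
Taylor expansion is a surjective quasi-isomorphism from $\IO_p^\bullet$ to the real part of $h^{-1}L^\bullet$. The cohomology $H_p^\bullet$ of these complexes satisfies
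\[
H^0_p=\RR,\qquad \dim H^1_p=r,\qquad \dim H^2_p=\mu-\tau+r-1.
\]
The space $H^1_p$ is spanned by the forms $d\log|g_j|$, together with $d\arg g_j$ for the non-real branches.
\end{theorem}
\begin{proof}
The condition on $\alpha=f\eta$ is that $df\wedge\alpha=f\beta$ for some $\beta$. This is a linear system for $(\alpha,\beta)$ with convergent coefficients. Since $\RR[[x,y]]$ is a flat module over $\RR\{x,y\}$, each formal solution is a combination of convergent solutions with formal coefficients. By Borel's theorem these coefficients are the Taylor series of smooth functions. This proves surjectivity. The rest follows from Lemmas \ref{lem:H1} and \ref{lem:flat} and Proposition \ref{prop:euler}.
\end{proof}

\section{De Rham Theory of $I$-Forms}

Let $\IO_c^\bullet$ be the complex of $I$-forms that vanish near $S$. Using cutoff functions, we obtain an exact sequence
\begin{equation}\label{eq:ses}
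0\to\IO_c^\bullet\to\IO^\bullet(M)\to\bigoplus_{p\in S}\IO^\bullet_p\to0.
\end{equation}
In this section we compute the cohomology of its first term, and then its connecting map.

\subsection{Liouville Volume and Periods}
Let ${}^b\Omega_c^\bullet\subseteq\IO_c^\bullet$ be the compactly supported $b$-forms on $(M\setminus S,Z\setminus S)$. Choose a tubular neighborhood of $Z\setminus S$ in $M\setminus S$, with projection $\pi$ and fiber norm $|y|$.

\begin{proposition}\label{prop:regular}
The inclusion ${}^b\Omega_c^\bullet\subseteq\IO_c^\bullet$ is a quasi-isomorphism, and
\[
H^q(\IO_c^\bullet)\cong H^q_c(M\setminus S)\oplus H_c^{q-1}(Z\setminus S).
\]
\end{proposition}
\begin{proof}
Lower the multiplicities one edge and one unit at a time. Each successive quotient is supported on one edge, where it has the form $y^{-m}\,{}^b\Omega_c^\bullet/y^{1-m}\,{}^b\Omega_c^\bullet$ with $m\geq1$. Let $E$ be a vector field on $M\setminus S$ that equals $y\partial_y$ near this edge and vanishes near the others. For a $b$-form $\beta$, the form $\Lie_E\beta$ is $y$ times a $b$-form. So $d\iota_E+\iota_Ed$ acts on the quotient as $-m$, and the quotient is acyclic.

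The rest is the Mazzeo-Melrose argument (\cite{melrose}, \cite{gmp}). The residue map $\frac{dy}{y}\wedge\alpha+\beta\mapsto\alpha|_{Z\setminus S}$ has the smooth forms as its kernel. It is split, compatibly with the differentials, by $\alpha\mapsto d(\psi(|y|)\log|y|)\wedge\pi^*\alpha$, where $\psi$ is a cutoff function equal to $1$ near $0$.
\end{proof}

\begin{definition}
Given $\sigma\in\IO_c^2$, choose $\sigma'\in{}^b\Omega_c^2$ cohomologous to it in $\IO_c^\bullet$. The {\bf period} $\Per_e(\sigma)$ along an edge $e$ is the integral over $e$ of the residue of $\sigma'$. For a circuit $\gamma$ we put $\Per_\gamma=\sum_{e\subseteq\gamma}\Per_e$. If $M$ is orientable, the {\bf Liouville volume} $\Vol(\sigma)$ is the principal value $\lim_{t\to0}\int_{M\setminus\{|y|<t\}}\sigma'$.
\end{definition}

The principal value is independent of the choice of $|y|$ and vanishes on exact $b$-forms (\cite{radko}, \cite[Section 5]{scott}). By Proposition \ref{prop:regular}, the functionals $\Per_e$, together with $\Vol$ in the orientable case, are linear coordinates on $H^2(\IO_c^\bullet)$.

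\begin{example}\label{ex:scott}
Suppose that $\Pi$ is of $b^k$-type, so that $S=\emptyset$. Let $\omega=\sum_{i=1}^ky^{-i}dy\wedge\pi^*\alpha_{-i}+\beta$ be a Laurent series in the sense of \cite{scott}, and put
\[
\eta=\psi(|y|)\sum_{i=2}^k\frac{y^{1-i}}{1-i}\,\pi^*\alpha_{-i}.
\]
Then $\eta$ is an $I$-form, and $\omega-d\eta$ is a $b$-form with residue $\alpha_{-1}$. By Stokes' theorem, the integral of $d\eta$ over $M\setminus\{|y|<t\}$ is a polynomial in $1/t$ without constant term. So $\Per_\gamma(\omega)=\int_\gamma\alpha_{-1}$, and $\Vol(\omega)$ is Scott's Liouville volume $\int_M\omega_{\mathrm{sm}}$.
\end{example}

\subsection{A Mazzeo-Melrose Theorem}
Let $\nu$ be the total number of non-real branches at all singular points.

\begin{theorem}\label{thm:mm}
There is an exact sequence
\[
0\to\RR^\varepsilon\oplus\RR^c\to\IH^2(M)\to\bigoplus_{p\in S}H^2_p\to0.
\]
The subspace on the left consists of the classes of forms that vanish near $S$. Its coordinates are the periods $\Per_\gamma$ along the circuits and, if $\varepsilon=1$, the volume $\Vol$. In particular, Equation \eqref{eq:N} holds. Moreover,
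\[
\IH^0(M)=\RR,\qquad\dim\IH^1(M)=1-\chi(M)+\varepsilon+c+\nu.
\]
\end{theorem}
\begin{proof}
By Sequence \eqref{eq:ses}, we must find the cokernel of the connecting map $\bigoplus_pH^1_p\to H^2(\IO_c^\bullet)$. This map sends a closed germ $\eta$ at $p$ to $d\psi\wedge\eta$, where $\psi$ is a radial cutoff function equal to $1$ near $p$. For the generators in Theorem \ref{thm:local}, this is a $b$-form.

Let $\eta=d\log|g_j|$. By Stokes' theorem, for small generic $t$,
\[
\int_{|g_j|\geq t}d\psi\wedge\eta=-\log t\int_{\partial\{|g_j|\geq t\}}d\psi=0,
\]
so the volume is zero. If $g_j$ is non-real, then $d\psi\wedge\eta$ is smooth and its periods are also zero. If $g_j$ is real, the residue is $-d\psi$ on its two half-branches and zero elsewhere. This contributes $-1$ to the period of the edge that enters $p$ along $g_j$, and $+1$ to that of the edge that leaves. These classes span the subspace on which $\Vol$ and all the $\Per_\gamma$ vanish.

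Let $\eta=d\arg g_j$, with $g_j$ non-real. Then $d\psi\wedge\eta$ is smooth, so its periods vanish. Its integral is $\pm2\pi$ times the winding number of $g_j$. This proves the statements in degree two.

A closed $I$-form of degree zero is locally constant on $M\setminus Z$. It takes the same value on both sides of an edge, since its product with $y^k$ is smooth. Hence $\IH^0(M)=\RR$. Finally, the number of non-circular edges equals the number $\sum_p r_p-\nu$ of real branches at singular points. Sequence \eqref{eq:ses} therefore gives
\[
\chi(\IO^\bullet(M))=\chi(M)-|S|+\sum_pr_p-\nu+\sum_p(\mu_p-\tau_p),
\]
which determines $\dim\IH^1(M)$.
\end{proof}

\section{Poisson Geometry of $I$-Forms}

Let $\mathcal P=\{u\Pi:u\in C^\infty(M),\ u>0\}$, so that the structures with divisor $I$ are the elements of $\mathcal P$ and their negatives. In this section we find the fibers and the image of the map $\mathcal P\to\IH^2(M)$ that sends a structure to the class of its dual form. We then study the action on $\IH^2(M)$ of the group
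\[
G=\{\varphi\in\mathrm{Diff}(M):\varphi^*I=I\}.
\]

\subsection{Moser's Theorem and Its Converse}
\begin{definition}
An {\bf $I$-isotopy} is a smooth isotopy $\varphi_t\in G$ with $\varphi_0=\mathrm{id}$. Two structures $\Pi_0,\Pi_1\in\mathcal P$ are {\bf $I$-isotopic} if $\varphi_1^*\Pi_1=\Pi_0$ for some $I$-isotopy.
\end{definition}

For example, the flow of a vector field $v$ with $v(I)\subseteq I$ is an $I$-isotopy, because $\Lie_v\Pi$ is a smooth multiple of $\Pi$.

\begin{theorem}\label{thm:moser}
Two structures $\Pi_0,\Pi_1\in\mathcal P$ are $I$-isotopic if and only if their dual forms satisfy $[\omega_0]=[\omega_1]$ in $\IH^2(M)$.
\end{theorem}
\begin{proof}
Suppose that $\omega_1-\omega_0=d\eta$ with $\eta\in\IO^1(M)$. We use the path method of \cite{moser}. The form $\omega_t=\omega_0+t\,d\eta$ is dual to some $\Pi_t\in\mathcal P$. Since $f\eta$ is smooth, the equation $\iota_{v_t}\omega_t=-\eta$ defines a smooth time-dependent vector field on $M$. We have $\Lie_{v_t}\Pi_t+\dot\Pi_t=0$ on $M\setminus Z$, and hence on $M$. So the flow satisfies $\varphi_t^*\Pi_t=\Pi_0$, and in particular it preserves $I$.

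Conversely, let $\varphi_t$ be an $I$-isotopy generated by $v_t$, with $\varphi_1^*\Pi_1=\Pi_0$. By \L ojasiewicz's theorem, an ideal of smooth functions generated by an analytic function is closed \cite[Chapter VI]{malgrange}. By the open mapping theorem, $u\mapsto u\Pi_1$ is then a topological isomorphism from $C^\infty(M)$ onto a closed space of bivector fields. So $\varphi_t^*\Pi_1=u_t\Pi_1$, with $u_t$ nowhere zero and jointly smooth in all variables. Put
\[
\eta=\int_0^1\iota_{\varphi_t^*v_t}(u_t^{-1}\omega_1)\,dt.
\]
Then $f\eta$ is smooth, and Cartan's formula gives $d\eta=\omega_0-\omega_1$ on $M\setminus Z$. Thus $f\,d\eta$ is smooth too, and $\eta$ is an $I$-form.
\end{proof}

Since the positive multiples of $\omega$ span $\IO^2(M)$, it follows that $I$-isotopies act trivially on $\IH^2(M)$.

\subsection{The Classes of Poisson Structures}
Near a simple circuit $\gamma$, all $I$-forms are $b$-forms. Integrating the residue therefore defines $\Per_\gamma$ on the whole of $\IH^2(M)$. We orient simple circuits so that the residue of $\omega$ is positive. Then $\Per_\gamma$ is positive on the dual of every element of $\mathcal P$. Certain singular points give further inequalities.

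\begin{definition}
A point $p\in S$ is {\bf rigid} if it is a nondegenerate critical point of $f$, or if $\mu_p>\tau_p$.
\end{definition}

\begin{lemma}\label{lem:rigid}
If $p$ is rigid and $u\omega$ is exact, then $u(p)=0$. If $p\in S$ is not rigid, there is an $I$-form $\eta$, supported arbitrarily near $p$, such that $d\eta=u\omega$ and $u(p)\neq0$.
\end{lemma}
\begin{proof}
See Section \ref{sec:rigid}.
\end{proof}

Let $\Lambda_1,\dots,\Lambda_{N_+}$ be the functionals on $\IH^2(M)$ given by $\Per_\gamma$ for the simple circuits and by $[u\omega]\mapsto u(p)$ for the rigid points. They are linearly independent, because they are nonzero and have disjoint supports.

\begin{theorem}\label{thm:cone}
A class $\xi\in\IH^2(M)$ contains the dual form of an element of $\mathcal P$ if and only if $\Lambda_i(\xi)>0$ for all $i$.
\end{theorem}
\begin{proof}
The condition is clearly necessary. The set $\mathcal C=\{[u\omega]:u>0\}$ is a nonempty open convex cone in a finite dimensional space. If $\xi\notin\mathcal C$, there is thus a nonzero functional $\Lambda$ with $\Lambda\geq0$ on $\mathcal C$ and $\Lambda(\xi)\leq0$. It suffices to show that $\Lambda$ is a nonnegative combination of the $\Lambda_i$.

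The functional $T(u)=\Lambda[u\omega]$ is nonnegative on positive functions, so it is a finite positive measure on $M$. By Theorem \ref{thm:mm}, there are constants such that
\[
T(u)=a\Vol(u\omega)+\sum_\gamma a_\gamma\Per_\gamma(u\omega)
\]
whenever $u$ vanishes near $S$. The first term is absent if $\varepsilon=0$. On $M\setminus Z$ the measure $T$ is integration against $a\omega$. But $|\omega|$ has infinite mass near any point of $Z$, since $f=O(|y|)$ along an edge and $f=O(\rho^2)$ at a singular point. So $a=0$, and $T$ is supported on $Z$.

Suppose that $\gamma$ has multiplicity $k\geq2$. Let $u$ be $y^{k-1}$ times a bump function at a point of one of its edges. Then $u$ vanishes on $Z$ and $\Per_\gamma(u\omega)\neq0$, so $a_\gamma=0$.

Suppose that $\gamma$ has multiplicity one and passes through $p\in S$. Near $p$, the residue of $\omega$ is comparable to arc length divided by $|df|$, and $|df|=O(\rho)$. It therefore has infinite mass, and again $a_\gamma=0$.

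It follows that $T$ is a nonnegative combination of periods along simple circuits and point masses on $S$. By Lemma \ref{lem:rigid}, it has no mass at the points that are not rigid.
\end{proof}

\subsection{The Action of Diffeomorphisms}
The group $G$ may have infinitely many components. The next result shows that it nevertheless identifies each isotopy class with only finitely many others.

\begin{proposition}\label{prop:finite}
The image of $G$ in $GL(\IH^2(M))$ is finite.
\end{proposition}
\begin{proof}
See Section \ref{sec:finite}.
\end{proof}

\section{Classification of Poisson Structures of Analytic Type}

A Poisson isomorphism carries one divisor to the other. So two structures can be isomorphic only if some diffeomorphism makes one a positive multiple of the other. The main theorem settles the question from that point on.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a Poisson structure of analytic type with nonempty zero set on a compact connected surface $M$. Let $I$ be its divisor and $\mathcal P$ the set of its multiples by positive smooth functions.
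\begin{enumerate}
\item Two structures $\Pi_0,\Pi_1\in\mathcal P$, with dual forms $\omega_0,\omega_1$, are $I$-isotopic if and only if the following conditions hold.
\begin{enumerate}
\item At each $p\in S$, the Taylor expansions of $\omega_0$ and $\omega_1$ have the same class in $H^2_p$.
\item For one, and then for every, $I$-form $\eta$ such that $\sigma=\omega_1-\omega_0-d\eta$ vanishes near $S$, we have $\Per_\gamma(\sigma)=0$ for each circuit $\gamma$, and also $\Vol(\sigma)=0$ if $\varepsilon=1$.
\end{enumerate}
\item In suitable linear coordinates on $\IH^2(M)$, taking the class of the dual form is a bijection from the set of $I$-isotopy classes in $\mathcal P$ to
\[
\RR_{>0}^{N_+}\times\RR^{N-N_+},\qquad N=\varepsilon+c+\sum_{p\in S}(\mu_p-\tau_p+r_p-1),
\]
where $N_+$ is the number of simple circuits plus the number of rigid points.
\item There is a finite group $\Gamma\subseteq GL(\IH^2(M))$ such that two elements of $\mathcal P$ are Poisson isomorphic if and only if their classes lie in the same $\Gamma$-orbit.
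\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:local}, condition (a) is equivalent to the existence of a form $\eta$ such that $\sigma$ vanishes near $S$. By Theorem \ref{thm:mm}, conditions (a) and (b) together say that $[\omega_0]=[\omega_1]$. So (1) is Theorem \ref{thm:moser}. Part (2) follows from Theorem \ref{thm:cone} by completing the $\Lambda_i$ to a system of coordinates.

For (3), let $\Gamma$ be the image of $G_+=\{\varphi\in G:\varphi^*\mathcal P=\mathcal P\}$. It is finite by Proposition \ref{prop:finite}. Any Poisson isomorphism between elements of $\mathcal P$ belongs to $G_+$. Conversely, if $\varphi\in G_+$ and $[\varphi^*\omega_1]=[\omega_0]$, then $\varphi^*\Pi_1$ is $I$-isotopic to $\Pi_0$.
\end{proof}

When $S=\emptyset$, an $I$-isotopy is simply an isotopy preserving $Z$, and the theorem takes the following form.

\begin{corollary}\label{cor:bk}
Suppose that $Z$ is a union of disjoint circles $\gamma_i$, and that $\Pi$ vanishes to order exactly $k_i$ at every point of $\gamma_i$. Two elements of $\mathcal P$ are related by an isotopy preserving $Z$ if and only if they have the same periods and, when $M$ is orientable, the same Liouville volume. The only constraint on these numbers is that $\Per_{\gamma_i}>0$ when $k_i=1$. \qed
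\end{corollary}

Two positively oriented structures of $b^k$-type on $(M,Z)$ are positive multiples of each other. By Example \ref{ex:scott}, Scott's theorem \cite[Theorem 7.5]{scott} is therefore the ``if'' direction of Corollary \ref{cor:bk} for oriented $M$ and equal $k_i$.

\begin{example}
Let $M$ be orientable, and let $\Pi$ have a single zero, at which $f=y^2+x^{2m}$. Here $\mu=\tau$, $r=2$ and $c=0$. The branch $y+ix^m$ has winding number $\pm1$ for odd $m$ and $0$ for even $m$. So the set of isotopy classes is $\RR_{>0}$ for $m=1$, is $\RR$ for odd $m\geq3$, and is $\RR^2$ for even $m$.
\end{example}

\begin{example}
A point where $f=(y^4+x^5)^k$ carries no local invariant, since $\mu=\tau=12$ and $r=1$. At a point $p$ where $f=(y^4+x^5+x^3y^2)^k$, we have $\mu=12$, $\tau=11$ and $r=1$. This point is rigid, and the only local invariant of $u\omega$ there is $u(p)$.
\end{example}

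\begin{remark}
A point where $f$ is a product of $r$ distinct lines contributes $r-1$ to $N$. For $r\geq3$ this differs from the formula in the introduction of the arXiv version of \cite{lanius}, which has one summand for each pair of lines. Note that the corresponding forms are not independent. For any three of the lines, the forms $\xi_j=dg_j/g_j$ satisfy $\xi_1\wedge\xi_2+\xi_2\wedge\xi_3+\xi_3\wedge\xi_1=0$.
\end{remark}

Theorem \ref{thm:mm} also gives the Poisson cohomology $H^\bullet_\Pi(M)$ of reduced structures. Compare \cite{radko} for smooth $Z$, \cite{monnier} for quasi-homogeneous germs, and \cite[Section 5.1]{mps} for complex surfaces with quasi-homogeneous singularities.

\begin{corollary}
Suppose that $\Pi$ is of analytic type and that all the exponents $k_j$ equal $1$ at every point of $Z$. Then $H^0_\Pi(M)=\RR$ and
\[
\dim H^1_\Pi(M)=1-\chi(M)+\varepsilon+c+\nu,\qquad \dim H^2_\Pi(M)=\varepsilon+c+\sum_{p\in S}(\mu_p+r_p-1).
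\]
\end{corollary}
\begin{proof}
Since $L^0=R$, Borel's theorem and Lemma \ref{lem:flat} show that $\IO^0(M)=C^\infty(M)$. The map $v\mapsto\iota_v\omega$ therefore identifies Poisson vector fields with closed $I$-forms, and Hamiltonian vector fields with exact ones. This gives degrees zero and one.

If $\Pi=F\,\partial_x\wedge\partial_y$, then $\Lie_v\Pi=(v(F)-F\dv v)\,\partial_x\wedge\partial_y$. By Equation \eqref{eq:div}, $u\Pi$ is a Poisson coboundary exactly when $u\omega$ is exact. So the multiples of $\Pi$ give a subspace of $H^2_\Pi(M)$ isomorphic to $\IH^2(M)$. By a partition of unity, the quotient is $\bigoplus_{p\in S}C^\infty_p/(g,g_x,g_y)$, where $C_p^\infty$ is the ring of smooth germs. It has dimension $\sum_p\tau_p$.
\end{proof}

\section{Proofs of Technical Results}

\subsection{Proof of Lemma \ref{lem:flat}}\label{sec:flat}
We straighten the half-branches into rays and then integrate along rays. We use polar coordinates $(\rho,\theta)$ on a punctured disc, which we shrink as needed.

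Call a smooth function on the punctured disc {\bf moderate} if each of its partial derivatives, including the function itself, is $O(\rho^{-K})$ for some $K$ depending on the derivative. The flat functions are those for which each derivative is $O(\rho^K)$ for all $K$. They form an ideal in the ring of moderate functions. If $U$ is moderate and $|U|\geq\rho^K$ for some $K$, then $1/U$ is moderate, and we call $U$ a {\bf moderate unit}. The coframes $dx,dy$ and $d\rho,d\theta$ are related by moderate matrices, so flatness of a form may be tested in either.

\begin{proof}
The function $\rho^{-\ord f}f(\rho\cos\theta,\rho\sin\theta)$ is analytic up to $\rho=0$, where it is not identically zero. By the Weierstrass and Puiseux theorems, near each point $(0,\theta^0)$ it is an analytic unit times a product of factors $\theta-\zeta(\rho)$, where the $\zeta$ are convergent Puiseux series. The imaginary part of a non-real $\zeta$ is bounded below in absolute value by a power of $\rho$, and so is the difference of two distinct real ones. List the real roots as
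\[
\theta_1(\rho)<\dots<\theta_n(\rho)<\theta_{n+1}(\rho)=\theta_1(\rho)+2\pi,
\]
and let $l_i$ be their multiplicities. The sum $l_1+\dots+l_n$ is even because $f$ is periodic in $\theta$. We conclude that
\[
f=U\prod_{i=1}^n\sin^{l_i}\frac{\theta-\theta_i(\rho)}{2}
\]
for a moderate unit $U$.

If $n=0$, put $s=\theta$. Otherwise let $s_i=2\pi(i-1)/n$. Choose periodic functions $b_i\geq0$, supported in $(s_i,s_{i+1})$ modulo $2\pi$, with integral one over a period. For $K$ so large that all the coefficients below are positive, put
\[
\Theta(\rho,s)=\theta_1(\rho)+\rho^Ks+\sum_{i=1}^n\Big(\theta_{i+1}(\rho)-\theta_i(\rho)-\frac{2\pi}{n}\rho^K\Big)\int_0^sb_i.
\]
Then $\Theta(\rho,s_i)=\theta_i(\rho)$, $\Theta(\rho,s+2\pi)=\Theta(\rho,s)+2\pi$, and $\partial_s\Theta\geq\rho^K$. So $\theta=\Theta(\rho,s)$ defines new coordinates $(\rho,s)$ on the punctured disc. The derivatives of $\Theta$ are moderate and $\partial_s\Theta$ is a moderate unit. By the chain rule, moderateness and flatness have the same meaning in both coordinate systems.

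On a fixed neighborhood of $s_i$ we have $\Theta-\theta_i=\rho^K(s-s_i)$. Outside this neighborhood and its translates by $2\pi\mathbb Z$, the distance from $\Theta-\theta_i$ to $2\pi\mathbb Z$ is at least a constant times $\rho^K$. Hence $\sin\frac{\Theta-\theta_i}{2}\big/\sin\frac{s-s_i}{2}$ is a moderate unit, and $f$ is a moderate unit times
\[
f_0(s)=\prod_{i=1}^n\sin^{l_i}\frac{s-s_i}{2}.
\]
The kernel of Taylor expansion thus consists of the forms $\eta$ for which $f_0\eta$ and $f_0\,d\eta$ extend smoothly over the rays $s=s_i$ and are flat. For such a form, define in the coordinates $(\rho,s)$
\[
\mathcal H\eta=\int_0^\rho(\iota_{\partial_\rho}\eta)(\rho',s)\,d\rho'.
\]
Away from the rays, $\eta$ vanishes to infinite order at $\rho=0$, so $d\mathcal H\eta+\mathcal Hd\eta=\eta$. Since $f_0$ does not depend on $\rho$, the forms
\[
f_0\,\mathcal H\eta=\mathcal H(f_0\eta)\qquad\text{and}\qquad f_0\,d\mathcal H\eta=f_0\eta-\mathcal H(f_0\,d\eta)
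\]
are smooth and flat. So $\mathcal H$ is a contracting homotopy of the kernel.

Finally, suppose that all $k_j$ equal $1$. Small circles are transverse to the half-branches, so $f_0$ has simple zeros. An $I$-form $\eta$ of degree zero is then smooth on the punctured disc. If $f_0\eta$ is flat, Hadamard's lemma in the variable $s$ shows that $\eta$ is flat.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rigid}}\label{sec:rigid}
\begin{proof}
Let $v$ be a complex formal vector field preserving $(f)$. Equivalently, it preserves each $(g_j)$, or it preserves $(g)$. Then $v(0)=0$. Otherwise $v=\partial_x$ in some formal coordinates, and $(g)$ has a generator depending only on $y$, which is impossible for a reduced singular curve. Put
\[
\delta(v)=\Big(\dv v-\frac{v(f)}{f}\Big)(0).
\]
Because $v(0)=0$, this number does not depend on the formal coordinates or on the generator $f$. By Equation \eqref{eq:div} and the surjectivity in Theorem \ref{thm:local}, applied to the real and imaginary parts of $v$, it suffices to show that $\delta\equiv0$ exactly when $p$ is rigid.

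If $f$ has a nondegenerate critical point, we may take $f=xy$. Then $v=ax\partial_x+by\partial_y$ with $a,b\in R$, and $\delta(v)=0$.

Suppose that $p$ is not rigid, so that $\mu=\tau$ and $g\in(g_x,g_y)$. By Saito's theorem \cite{saito71}, there are coordinates and weights $0<w_1,w_2\leq\frac12$ such that $E=w_1x\partial_x+w_2y\partial_y$ satisfies $E(g)=g$. The numbers $d_j=(E(g_j)/g_j)(0)$ are the weighted orders of the branches. They are positive and sum to $1$. Thus
\[
\delta(E)=w_1+w_2-\sum_jk_jd_j\leq0.
\]
Equality would force $w_1=w_2=\frac12$ and all $k_j=1$, making $f$ a nondegenerate quadratic form. So $\delta(E)\neq0$.

Suppose finally that $\mu>\tau$. We claim that the linear part of any $v$ is nilpotent. Let $v_s$ be the semisimple part in the formal Jordan decomposition of $v$. In suitable coordinates, $v_s=w_1x\partial_x+w_2y\partial_y$ with $w_i\in\CC$ (the Poincar\'e-Dulac normal form). Modulo each power of the maximal ideal, $v_s$ is a polynomial in $v$. So it preserves $(g)$, say $v_s(g)=ag$.

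Working monomial by monomial, write $a=a_0+v_s(b)$ with $v_s(a_0)=0$. After replacing $g$ by $e^{-b}g$, which changes neither $\mu$ nor $\tau$, we have $v_s(g)=a_0g$. Multiplication by $a_0$ preserves the eigenspaces of $v_s$. Looking at one nonzero eigencomponent of $g$ therefore shows that $a_0$ is a constant.

If $a_0\neq0$, then $g\in(g_x,g_y)$. If $a_0=0$ and $v_s\neq0$, then the monomials of $g$ are powers of a single monomial, so $(g)=(xy)$. In both cases $\mu=\tau$. Hence $v_s=0$, which proves the claim.

It follows that $(\dv v)(0)=0$. Also, $(v(f)/f)(0)$ is the eigenvalue of the linear part of $v$ on the lowest homogeneous part of $f$, so it is zero. Thus $\delta(v)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:finite}}\label{sec:finite}
Let $G_1\subseteq G$ be the subgroup that fixes each singular point, preserves each edge with its orientation, and preserves the orientation of $M$ if there is one. It has finite index. It preserves $\Vol$ and each $\Per_e$, so it fixes the class of every $2$-form that vanishes near $S$. We first show that its action on $\IH^2(M)$ depends only on finite jets at $S$.

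\begin{lemma}\label{lem:jet}
There is an $n\geq2$ such that every $\varphi\in G_1$ with $\varphi-\mathrm{id}=O(\rho^n)$ at each singular point acts trivially on $\IH^2(M)$.
\end{lemma}
\begin{proof}
The space of functions $u$ with $u\omega$ exact is the continuous image of the Fr\'echet space $\{(v,u):\Lie_v\Pi=-u\Pi\}$. It has finite codimension in $C^\infty(M)$, so it is closed by the open mapping theorem. Hence $u\mapsto[u\omega]$ is continuous in the $C^l$ norm for some $l$. Take $n=l+2$.

Let $\sigma\in\IO^2(M)$, and write $\varphi^*\sigma-\sigma=w\omega$. At a singular point, $f\circ\varphi-f$ vanishes to order at least $\ord f+n-1$. So the smooth function $(f\circ\varphi)/f$ is $1+O(\rho^{n-1})$, as is the Jacobian of $\varphi$. It follows that $w=O(\rho^{l+1})$.

Let $\psi$ be a cutoff function on $\RR^2$ equal to $1$ near the origin. For small $t>0$, let $\psi_t$ equal $\psi(z/t)$ in the chart at each singular point and zero elsewhere. Since $\varphi$ fixes the class of $(1-\psi_t)\sigma$,
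\[
[\varphi^*\sigma-\sigma]=[(\psi_t\circ\varphi-\psi_t)\,\varphi^*\sigma]+[\psi_tw\,\omega].
\]
We have $\|\psi_tw\|_{C^l}=O(t)$. Moreover, $\varphi(tz)/t-z$ is $O(t^{n-1})$ in the $C^l$ norm on compact sets. Rescaling gives $\|\psi_t\circ\varphi-\psi_t\|_{C^l}=O(t^{n-1-l})=O(t)$. So the right side tends to zero with $t$, while the left side does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Fix $p\in S$, and let $\mm$ be the maximal ideal of $\RR[[x,y]]$. Apply the Artin-Rees lemma to the image of the map $v\mapsto v(f)$ from formal vector fields to $\RR[[x,y]]/(f)$. It gives an $n'\geq n$ with the following property: if $v(f)\in(f)+\mm^{n'}$, then $v$ is congruent modulo $\mm^n$ to a formal vector field preserving $(f)$. By the surjectivity in Theorem \ref{thm:local}, the latter is the Taylor series of a smooth vector field that preserves $I$ and is supported near $p$.

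Let $J_p$ be the group of automorphisms of $\RR[[x,y]]/\mm^{n'}$ that preserve the image of $(f)$. It is a real algebraic group, so it has finitely many components. Let $G_2$ consist of those elements of $G_1$ whose jet at each $p\in S$ lies in the identity component of $J_p$. Then $G_2$ has finite index in $G$.

Let $\varphi\in G_2$. Its jet at $p$ is a product of exponentials of formal vector fields $v$ with $v(0)=0$ and $v(f)\in(f)+\mm^{n'}$. By the first paragraph, there is a product $\varphi'$ of flows of smooth vector fields preserving $I$ that agrees with $\varphi$ modulo $\mm^n$ at every singular point. The map $\varphi'$ lies in $G_1$, and it acts trivially on $\IH^2(M)$ by Theorem \ref{thm:moser}. The map $(\varphi')^{-1}\varphi$ acts trivially by Lemma \ref{lem:jet}. Hence $G_2$ acts trivially.
\end{proof}

\end{document}
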